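\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\adv}{\operatorname{adv}}

\begin{document}

\title{Putting Every Symbol in Its Place\\
{\large Efficient Permutation Codes at the Capacity of the Ulam Metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give explicit permutation codes with the optimal trade-off between rate and
Ulam distance. For all $0\le t<n$, we construct $(n-t)!\,2^{-O(n)}$ permutations
of $n$ symbols at pairwise Ulam distance greater than $t$. No such code has more
than $(n-t)!$ words. Relative distance $\delta$ is therefore attained at the
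optimal rate $1-\delta$, with a loss of $O(1/\log n)$, the same order as in the
Gilbert--Varshamov bound. Construction, encoding, and decoding up to half the
designed distance are deterministic and take polynomial time, with an exponent
independent of $t$. For fixed $t$, a second polynomial-time construction has
redundancy $2t\log_2 n+O_t(1)$, improving the previous constructive coefficient
$3t-1$ for every $t\ge2$. Both encoders are guided by the signed counts that
Gabrys, Singhvi, and Yaakobi introduced for binary edit codes.
\end{abstract}

\section{Introduction}

A permutation carries its information entirely in the order of its symbols. When
one symbol slips to a new place, every symbol that it passes changes position,
and a coordinatewise comparison sees many errors where only one occurred. The
Ulam metric counts such a move, called a \emph{translocation}, exactly once. It
is the edit distance of words in which no symbol repeats.

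These errors arise in flash memory. Rank modulation stores data in the relative
order of cell charges~\cite{JMSB2009}. A cell that leaks charge falls past other
cells, which is a translocation, and an unreadable cell disappears from the
ranking, which is a deletion. Codes in the Ulam metric correct both kinds of
error~\cite{FSM2013,GYFSBD2016}.

The best possible rate has been known since the work of Farnoud, Skachek, and
Milenkovic~\cite{FSM2013}. At relative distance $\delta$ it equals $1-\delta$.
Their lower bound comes from a greedy search through all $n!$ permutations, and
their interleaving constructions fall short of it. Two obstacles separate this
problem from classical algebraic coding. The receiver does not know where the
received symbols came from, and the encoder must use every symbol exactly once.
Only an exponentially small fraction of all words meet the second requirement.

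Even a positive rate proved difficult to obtain explicitly. Goldreich and
Wigderson used shuffle-exchange networks to construct good permutation codes in
the Hamming metric~\cite{GW2023}. Goldenberg, Habib, and Karthik then constructed
Ulam codes of relative distance $1-\epsilon$ and some positive rate, for every
$\epsilon>0$ and infinitely many lengths. Their decoder corrects up to a quarter
of the designed distance~\cite{GHK2024}. To our knowledge, no explicit family was
known to reach rate $1-\delta$ for any $0<\delta<1$.

There is also a gap when the number $t$ of deletions is fixed. Levenshtein found
perfect codes for $t=1$~\cite{Lev1992}. For larger $t$, the greedy argument gives
redundancy $2t\log_2 n+O_t(1)$. Wang, Nguyen, Chee, and Vu improved the
lower-order term of this existence bound and constructed codes with redundancy
$(3t-1)\log_2 n+o(\log n)$~\cite{WNCV2024}. Systematic codes with redundancy of
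optimal order appeared recently~\cite{WBNVW2026}.

For binary words and a fixed number of edits, Gabrys, Singhvi, and
Yaakobi~\cite{GSY2026} made the greedy guarantee efficient. They observed that an
encoder can avoid the bad words of an affine space without being able to count
them. It is enough to count \emph{witnesses} of badness, with multiplicity, among
the words that extend a prefix. We bring this idea to the following question.

\begin{problem}\label{prob:main}
For every $0<\delta<1$, are there permutation codes of relative Ulam distance
$\delta$ and rate $1-\delta-o(1)$ that can be constructed, encoded, and decoded
up to half their distance in deterministic polynomial time?
\end{problem}

We show that there are. Our codes exist for every length and every distance, and
their size is within a factor $2^{O(n)}$ of the optimum. For fixed $t$, we also
attain the greedy guarantee up to a constant factor.

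Section~\ref{sec:result} states the results and compares them with earlier work.
Section~\ref{sec:prelim} presents the counting procedure and the linear codes
that we use. Section~\ref{sec:construction} proves the main theorem, and
Section~\ref{sec:fixed} treats fixed $t$. Section~\ref{sec:example} works through
an example, and Section~\ref{sec:conclusion} lists what remains open.

\section{Our Result: From Linear Codes to Permutations}\label{sec:result}

\subsection{Error model and the classical bounds}

Logarithms are binary. We view a permutation $\pi\in S_n$ as a word
$\pi_1\cdots\pi_n$ containing each of $0,\ldots,n-1$ once. The
\textbf{\emph{Ulam distance}} between $\pi$ and $\pi'$ is $n-\LCS(\pi,\pi')$,
where $\LCS$ is the length of a longest common subsequence. A code
$\cC\subseteq S_n$ has \textbf{\emph{rate}} $\log|\cC|/\log n!$ and
\textbf{\emph{redundancy}} $\log(n!/|\cC|)$. Throughout,
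\[
 \ell=n-t.
\]

We say that $\cC$ \textbf{\emph{corrects $t$ errors}} if a codeword can be
recovered after any $\alpha$ deletions and $\beta$ translocations with
$\alpha+2\beta\le t$. A word $y$ obtained from $\pi$ in this way has distinct
symbols and length $n-\alpha$, and $\LCS(\pi,y)\ge n-\alpha-\beta$. Hence
\begin{equation}\label{eq:received}
 2\LCS(\pi,y)-|y|\ge\ell.
\end{equation}
If $\pi$ and $\pi'$ both satisfy~\eqref{eq:received}, then
\begin{equation}\label{eq:triangle}
 \LCS(\pi,\pi')\ge\LCS(\pi,y)+\LCS(\pi',y)-|y|\ge\ell.
\end{equation}
Conversely, $t$ deletions can confuse any two permutations with a common
subsequence of length $\ell$. Thus a code corrects $t$ errors exactly when its
minimum Ulam distance exceeds $t$.

A \textbf{\emph{move pattern}} $\sigma$ selects $t$ positions and assigns distinct
new positions to their entries. The other entries fill the remaining positions in
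their original order. There are
\[
 M=\binom nt^2t!
\]
move patterns, and every permutation within distance $t$ of $\pi$ has the form
$\sigma\pi$. A greedy choice of codewords therefore yields at least $n!/M$ of
them. On the other hand, codewords remain distinct after the symbols
$0,\ldots,t-1$ are deleted. So the largest size $A(n,t)$ of a code correcting $t$
errors satisfies the Gilbert--Varshamov and Singleton bounds~\cite{FSM2013}
\begin{equation}\label{eq:classical}
 \frac{(n-t)!}{\binom nt}\le A(n,t)\le(n-t)!.
\end{equation}
For $t=\delta n$ with fixed $0<\delta<1$, the two sides differ by a factor
$2^{\Theta(n)}$, and both have rate $1-\delta+o(1)$.

\subsection{From linear codes to an efficient construction}

We build the symbols of a permutation from their least significant bits upward.
The bits are grouped into \emph{digits}, and the $n$ digits of the same rank form
a \emph{layer}. Each layer is close to a word of a linear code of dimension
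almost $\ell$. The layers that have already been decoded serve as position
markers for the next one.

Not every word of a linear code can serve as a layer. It must not resemble a
displaced copy of itself, or it would be a poor marker. Its digits must also be
spread evenly, or it could not be completed to a permutation. Both failures have
witnesses described by affine equations, so the method of~\cite{GSY2026} lets us
avoid them at a cost of one bit per layer. The construction has three parts.

\begin{enumerate}
\item \textbf{Part 1: Encode a layer (Section~\ref{sec:encode}).} Index the
suitable words of a linear code, and repair their small remaining imbalance.
\item \textbf{Part 2: Locate the symbols (Section~\ref{sec:locate}).} Use the
known layers to assign positions to the received symbols.
\item \textbf{Part 3: Stack the layers (Section~\ref{sec:stack}).} Choose the
digit sizes so that the losses form a convergent series.
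\end{enumerate}

Together they give the following theorem, which settles Problem~\ref{prob:main}.

\begin{theorem}[Main result]\label{thm:main}
For all integers $0\le t<n$, with $\ell=n-t$, there is a code $\cC\subseteq S_n$
that corrects $t$ errors and satisfies
\[
 \log|\cC|\ge\ell\log n-O\Bigl(\ell\log\frac{2n}{\ell}\Bigr).
\]
In particular, $|\cC|\ge(n-t)!\,2^{-O(n)}$, and the rate is at least
$1-t/n-O(1/\log n)$. Construction, encoding, and recovery of the message from a
received word are deterministic and take time $n^{O(1)}$. All implied constants
are absolute.
\end{theorem}

For fixed $t$, a factor $2^{O(n)}$ is too coarse. A different set of witnesses
then reaches the lower bound in~\eqref{eq:classical} up to a constant.

\begin{theorem}[Few errors]\label{thm:fixed}
For every fixed $t\ge1$ and all sufficiently large $n$, there is a code
$\cC\subseteq S_n$ that corrects $t$ errors and satisfies
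\[
 |\cC|\ge2^{-t-4}\,\frac{(n-t)!}{\binom nt}.
\]
Its redundancy is at most $2t\log n+O_t(1)$. Construction, encoding, and recovery
of the message are deterministic and take time $n^{O(t)}$.
\end{theorem}

\subsection{Comparison with prior constructions and extensions}

The encoder of Lemma~\ref{lem:index} is that of Gabrys, Singhvi, and
Yaakobi~\cite{GSY2026}, which builds on enumerative coding~\cite{Cover1973}. We
only allow larger alphabets and fractional weights. In their work, a witness
records a confusable neighbor, and there are $n^{\Theta(t)}$ error patterns to
list. In Theorem~\ref{thm:main}, witnesses record defects of a single layer, and
the distance comes from the linear codes. This keeps the number of witness types
polynomial even when $t$ is linear in $n$.

Haeupler and Shahrasbi~\cite{HS2021} attach a fixed string with few self-matches
to a codeword and recover positions by repeated longest common subsequences.
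Lemma~\ref{lem:locate} is their procedure. With a single fixed string, its
analysis calls for markers of order $\log\log n$ bits, and hence a loss of order
$n\log\log n$. We use a fixed string only in the lowest layer. All later markers
carry data and are decoded in turn, as in multistage decoding~\cite{IH1977}.
Controlling self-matchings through short windows and limited independence follows
Cheng, Jin, Li, and Wu~\cite{CJLW2022}.

Micheli and Neri~\cite{MN2020} obtain large permutation codes in the Hamming
metric by intersecting $S_n$ with a coset of a linear code. The coset is found by
averaging, which supplies no encoder. The Hamming distance is at least the Ulam
distance, and a permutation code of Hamming distance $t+1$ has at most
$n!/t!\le2^n(n-t)!$ words. The codes of Theorem~\ref{thm:main} are therefore
within $2^{O(n)}$ of optimal in the Hamming metric as well.

Theorem~\ref{thm:fixed} follows~\cite{GSY2026} more closely. It hashes adjacent
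pairs of symbols, a representation used in~\cite{YSD2019,WNCV2024}. The new
difficulty is that counting the permutations with a prescribed hash value amounts
to counting Hamiltonian paths of a prescribed weight. We avoid this count by
storing the hash value in the relative order of a few designated symbols.

\section{Preliminaries: A Counting Procedure and Linear Codes}\label{sec:prelim}

\subsection{The counting procedure}

Let $X$ be a nonempty set of words of length $n$ over an ordered alphabet of size
at most $n$. Give each $x\in X$ a rational \emph{penalty} $W(x)\ge0$, and call $x$
\emph{good} if $W(x)<1$. For a prefix $p$, let $X(p)$ consist of the words in $X$
that begin with $p$, and define the \emph{signed count}
\[
 L(p)=\sum_{x\in X(p)}\bigl(1-W(x)\bigr).
\]

\begin{lemma}[Indexing good words, after~\cite{GSY2026}]\label{lem:index}
Suppose that $W$ has average at most $1/2$ on $X$. Then there is an injection from
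$\{0,\ldots,\lceil|X|/2\rceil-1\}$ into the good words. The injection and its
inverse can be computed in polynomial time with $O(n^2)$ evaluations of $L$.
\end{lemma}

\begin{proof}
Put $\kappa(p)=\max\{0,\lceil L(p)\rceil\}$. For $|p|<n$ we have
$L(p)=\sum_aL(pa)$, and hence $\kappa(p)\le\sum_a\kappa(pa)$. The empty prefix has
$\kappa\ge\lceil|X|/2\rceil$. A word of length $n$ has $\kappa=1$ if it is a good
word of $X$, and $\kappa=0$ otherwise.

Start with the empty prefix and the message index $\mu$, and maintain
$0\le\mu<\kappa(p)$. Append the least letter $a$ with
$\mu<\sum_{a'\le a}\kappa(pa')$, and subtract $\sum_{a'<a}\kappa(pa')$ from $\mu$.
Such a letter exists, and the invariant is preserved. After $n$ steps, the word is
good and $\mu=0$. The message is thus the sum of the subtracted quantities, each of
which can be recomputed from the output word.
\end{proof}

When $X$ is a linear code over $\F_q$, Gaussian elimination counts the words of
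$X(p)$ that satisfy any given affine equations. So $L$ is computable in polynomial
time whenever $W$ is an explicit linear combination of polynomially many
indicators of affine subspaces.

\subsection{Algebraic-geometric codes of every length}

A \emph{partial word} $w$ is a word of length $n$ in which some entries are
erased. Its \emph{advantage} $\adv(w,c)$ with respect to a word $c$ is the number
of unerased positions where $w$ and $c$ agree, minus the number where they differ.
A linear code is \emph{$u$-wise uniform} if any $u$ coordinates of a uniformly
random codeword are independent and uniform.

We use the following facts about the tower of Garcia and
Stichtenoth~\cite{GS1996}. Let $q=r^2$, where $r\ge8$ is a power of two, and let
$T_h=\F_q(x_1,\ldots,x_h)$ with
\[
 x_{i+1}^r+x_{i+1}=\frac{x_i^r}{x_i^{r-1}+1}.
\]
The genus of $T_h$ is at most $r^h$. The pole of $x_1$ is totally ramified, and we
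call the place above it $P_\infty$. The places $x_1=\theta$ with $\theta\in\F_q$
and $\theta^r+\theta\ne0$ split completely, giving $N_h=r^h(r-1)$ rational places.
The extension $T_h/T_{h-1}$ is Galois, with automorphisms $x_h\mapsto x_h+\omega$
for $\omega\in\F_r$. Finally, Shum et al.~\cite{SAKSD2001} compute in time
$N_h^{O(1)}$ a generator matrix for the evaluations of the Riemann--Roch space
$\mathcal L(aP_\infty)$ at these $N_h$ places, for $a<N_h$.

Consecutive lengths $N_h$ differ by a factor $r$, which is too much for us. We
fill the gaps with intermediate fields, a device also used by
Ballet~\cite{Ballet1999}.

\begin{lemma}[Linear codes for the layers]\label{lem:ag}
Let $q\ge64$ be a power of four, let $n\ge q$, and put
$g=\lfloor4n/\sqrt q\rfloor$. For $0\le a<n$, we can construct a linear code
$V_a\subseteq\F_q^n$ such that
\begin{enumerate}
\item $\dim V_a\ge a+1-g$;
\item $V_a$ is $u$-wise uniform whenever $1\le u\le a+1-2g$;
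\item every $c\in V_a$ can be recovered from any partial word $w$ with
$\adv(w,c)>a+g$.
\end{enumerate}
Construction and recovery take deterministic time $n^{O(1)}$.
\end{lemma}

\begin{proof}
Take the least $h$ with $N_h\ge n$. Then $h\ge2$ and $N_h<rn$. Choose a subgroup
$\Gamma$ of the Galois group of $T_h/T_{h-1}$ whose order $\gamma$ satisfies
$n\le N_h/\gamma<2n$, and let $F$ be its fixed field. By the Hurwitz formula, the
genus of $F$ is at most
\[
 1+\frac{r^h}{\gamma}<1+\frac{2n}{r-1}\le\frac{4n}{r}.
\]
The orbits of $\Gamma$ on the $N_h$ places give $N_h/\gamma$ rational places of
$F$. Keep $n$ of them. Let $P$ be the place of $F$ below $P_\infty$, and let $V_a$
consist of the evaluations of $\mathcal L(aP)$. This space is the
$\Gamma$-invariant part of $\mathcal L(\gamma aP_\infty)$. Since $\gamma a<N_h$, a
function in the latter space is invariant exactly when its $N_h$ values are
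constant on orbits. Thus linear algebra yields a generator matrix for $V_a$.

A nonzero function in $\mathcal L(aP)$ has at most $a$ zeros, and the first two
claims follow from the Riemann--Roch theorem. The third is the basic decoding
algorithm~\cite{SV1990}, which we recall. Let $U$ be the set of unerased
positions. At most $e=\lfloor(|U|-a-g-1)/2\rfloor$ of them are in error. Solve for
a nonzero $\lambda\in V_{e+g}$ and a word $\nu\in V_{e+g+a}$ with
$\lambda_iw_i=\nu_i$ for all $i\in U$. A solution exists, since some nonzero
$\lambda\in V_{e+g}$ vanishes at all errors. For any solution, the word
$\nu-\lambda c\in V_{e+g+a}$ has at least $|U|-e>e+g+a$ zeros, so it vanishes.
Hence $c_i=w_i$ at every $i\in U$ with $\lambda_i\ne0$. There are more than $a$
such positions, and they determine $c$.
\end{proof}

\section{The construction}\label{sec:construction}

A word $z\in\{0,\ldots,Q-1\}^n$ is \emph{$Q$-balanced} if it is the reduction
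modulo $Q$ of a permutation in $S_n$. A \emph{displaced matching} of size $k$
consists of positions
\[
 i_1<\cdots<i_k,\qquad j_1<\cdots<j_k,\qquad i_u\ne j_u\text{ for all }u.
\]
It is a \emph{self-matching} of $z$ if $z_{i_u}=z_{j_u}$ for all $u$. We write
$\sm(z)$ for the largest size of a self-matching. Changing one entry of $z$
changes $\sm(z)$ by at most two. To regard field elements as digits, we fix a
bijection between $\F_q$ and $\{0,\ldots,q-1\}$.

\subsection{Part 1: Encoding a layer}\label{sec:encode}

\begin{lemma}[Adding a layer]\label{lem:layer}
Let $q=2^b$ with $b\ge16$, suppose $Qq^2\le n$, and put
$k=\lceil6(\log n)/b\rceil$. Let $z$ be $Q$-balanced, and let $V\subseteq\F_q^n$
be a $2k$-wise uniform linear code. Given $z$ and $V$, we can map messages of
$b\dim V-1$ bits injectively to words $c\in V$, and compute from $z$ and $c$ a
digit word $c'$, so that
\begin{enumerate}
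\item $c'$ differs from $c$ in at most $2nq^{-1/2}$ positions;
\item the integer word $z'=z+Qc'$ is $Qq$-balanced;
\item $\sm(z')\le10nq^{-1/4}$.
\end{enumerate}
These maps, and recovery of the message from $z$ and $c$, take deterministic time
$n^{O(1)}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:index} to $X=V$, with a penalty consisting of two terms.

\emph{Matching witnesses.} Put $\Delta=\lfloor kq^{1/4}/3\rfloor\ge kq^{1/4}/4$.
Call a displaced matching of size $k$ \emph{short} if $i_k-i_1<\Delta$ and
$j_k-j_1<\Delta$. Since $n^3\le q^{k/2}\le n^4$, the number of short matchings is
at most
\[
 n^2\binom{\Delta}{k}^2\le n^2\Bigl(\frac{3\Delta}{k}\Bigr)^{2k}
 \le n^2q^{k/2}\le n^6.
\]
Let $S(c)$ count those that are self-matchings of $c$.

The $k$ equations $c_{i_u}=c_{j_u}$ of a displaced matching are linearly
independent. Indeed, in the graph with arcs $i_u\to j_u$, all in-degrees and
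out-degrees are at most one. Any cycle would thus be a directed cycle, and an
increasing map without fixed points has none. The equations involve at most $2k$
coordinates, so a random $c\in V$ satisfies them with probability $q^{-k}$. Hence
\[
 \mathbb E\,S(c)\le n^2q^{-k/2}\le\frac1n\le\frac14.
\]

\emph{Imbalance.} For $0\le v<Qq$, let $n_v$ be the number of integers in
$\{0,\ldots,n-1\}$ congruent to $v$ modulo $Qq$. Define
\[
 Y_v(c)=|\{i:z_i+Qc_i=v\}|,\qquad
 D(c)=\sum_v\bigl(Y_v(c)-n_v\bigr)^2.
\]
Because $z$ is $Q$-balanced, for every residue $\rho$ modulo $Q$ we have
\begin{equation}\label{eq:class}
 \sum_{v\equiv\rho}Y_v(c)=|\{i:z_i=\rho\}|=\sum_{v\equiv\rho}n_v.
\end{equation}
So $\mathbb E\,Y_v$ is an average of $q$ of the numbers $n_{v'}$. These numbers
differ by at most one, and hence $|\mathbb E\,Y_v-n_v|\le1$. Pairwise independence
gives $\operatorname{Var}Y_v\le\mathbb E\,Y_v$. Therefore
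\[
 \mathbb E\,D(c)\le n+Qq\le2n.
\]

\emph{Encoding.} The penalty
\[
 W(c)=S(c)+\frac{D(c)}{8n}
\]
has average at most $1/2$. Expanding the squares expresses it as a linear
combination of polynomially many indicators of affine subspaces. By
Lemma~\ref{lem:index}, we can encode $|V|/2$ messages invertibly into words with
$S(c)=0$ and $D(c)<8n$.

\emph{Repair.} While $Y_v>n_v$ for some $v$, equation~\eqref{eq:class} provides
$v'\equiv v\pmod Q$ with $Y_{v'}<n_{v'}$. Take the least such pair, and change the
digit at the leftmost occurrence of $v$ so that it becomes $v'$. Let $c'$ be the
final digit word. Then $z'=z+Qc'$ is $Qq$-balanced. By Cauchy--Schwarz, the number
of changes is
\[
 \frac12\sum_v|Y_v(c)-n_v|\le\frac12\sqrt{Qq\cdot8n}\le2nq^{-1/2}.
\]

\emph{Self-matchings.} Cut a largest self-matching of $c$ into
$\lfloor\sm(c)/k\rfloor$ groups of $k$ consecutive pairs, discarding the
remainder. No group is short, so each spans at least $\Delta$ in one of its two
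coordinates. The spans total less than $n$ in each coordinate, so there are at
most $2n/\Delta$ groups. As $k\le\log n\le nq^{-1/4}$, this gives
\[
 \sm(c)\le\frac{2nk}{\Delta}+k\le9nq^{-1/4}.
\]
Every self-matching of $z'$ is one of $c'$. Thus
$\sm(z')\le\sm(c)+4nq^{-1/2}\le10nq^{-1/4}$.
\end{proof}

\subsection{Part 2: Locating the symbols}\label{sec:locate}

Suppose that the decoder knows the transmitted permutation modulo $Q$. The next
lemma turns this knowledge into a partial copy of the permutation. The procedure
is due to Haeupler and Shahrasbi~\cite{HS2021}, and we include its short analysis.

\begin{lemma}[Recovering positions]\label{lem:locate}
Let $z=\pi\bmod Q$ satisfy $\sm(z)\le\epsilon n$, where $1/n\le\epsilon\le1$. Let
$y$ be a word of distinct symbols from $\{0,\ldots,n-1\}$
satisfying~\eqref{eq:received}. From $z$, $y$, and $\epsilon$, we can compute in
polynomial time a partial word $w$ with
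\[
 \adv(w,\pi)\ge\ell-6\sqrt\epsilon\,n.
\]
\end{lemma}

\begin{proof}
Perform $K=\lceil\epsilon^{-1/2}\rceil$ rounds. In each round, take the symbols of
$y$ that have not yet been used, reduce them modulo $Q$, and find a longest common
subsequence with the whole of $z$. Each matched symbol is now used and
\emph{claims} its matched position. At the end, let $w_i$ be the symbol claiming
position $i$ if there is exactly one, and erase position $i$ otherwise.

Fix a longest common subsequence of $\pi$ and $y$, and call its $G$ symbols
\emph{genuine}. They occur in $y$ in the order of their true positions. In any one
round, the true and claimed positions of the misplaced genuine symbols therefore
form a self-matching of $z$. So at most $K\epsilon n$ genuine symbols make a wrong
claim. If $u$ genuine symbols are never used, then every round matches at least
$u$ symbols, and hence $u\le n/K$. It follows that at least $G-E$ claims are
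correct, where
\[
 E=K\epsilon n+n/K\le3\sqrt\epsilon\,n.
\]
At most $|y|-G+E$ claims are wrong.

A position receives at most one correct claim. Its contribution to $\adv(w,\pi)$
is thus at least its number of correct claims minus its number of wrong claims.
Summing over positions gives $\adv(w,\pi)\ge2G-|y|-2E\ge\ell-2E$.
\end{proof}

\subsection{Part 3: Stacking the layers}\label{sec:stack}

The first digits must be small, because few markers are available to locate them.
The last digits must also be small, because Lemma~\ref{lem:layer} needs room to
balance them. Put
\[
 m=\lfloor\log n\rfloor,\qquad s=16\lceil\log(n/\ell)\rceil+160.
\]
If $m<3s$, then $\log n=O(\log(2n/\ell))$, and a single codeword satisfies
Theorem~\ref{thm:main}. We therefore assume $m\ge3s$. This implies $n\ge2^{480}$
and $\ell\ge\sqrt n$.

Set $b_0=s$, and write $R_j=m-b_0-\cdots-b_j$ for the number of unused bits. For
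$j\ge1$, let $b_j$ be the largest even integer not exceeding
\[
 \min\{b_{j-1}+2,\ R_{j-1}/2\}.
\]
Stop when this value would fall below $s$, and let $b_J$ be the last digit size
kept. Define
\[
 q_j=2^{b_j},\qquad Q_j=q_0q_1\cdots q_j,\qquad \eta_j=nq_j^{-1/8}.
\]
With $Q_{-1}=1$, we have $Q_{j-1}q_j^2\le n$ for $0\le j\le J$.

\begin{lemma}[The digit sizes]\label{lem:sizes}
We have $\eta_j\le2^{-10}\ell$ for all $j$, and
\[
 \sum_{j=1}^Jb_j>m-3s,\qquad \sum_{j=1}^Jb_j\eta_j=O(\ell).
\]
\end{lemma}

\begin{proof}
The process stops only when $R_J<2s$, which gives the bound on $\sum b_j$. Since
$b_j\ge s$, we have $n2^{-b_j/16}\le2^{-10}\ell$, and hence
$\eta_j\le2^{-10}\ell\,2^{-b_j/16}$.

If $b_j<b_{j-1}+2$, then $b_j+2>R_{j-1}/2$. This gives $R_j<b_j+4$, so
$b_{j+1}\le R_j/2<b_j$. The sizes therefore form a strictly increasing sequence
followed by a strictly decreasing one, and no value occurs more than twice. The
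last claim follows from the convergence of $\sum_bb\,2^{-b/16}$.
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:main}}
For $1\le j\le J$, let $V^{(j)}$ be the code of Lemma~\ref{lem:ag} over
$\F_{q_j}$ with parameters
\[
 a_j=\ell-\lceil25\eta_j\rceil,\qquad g_j=\lfloor4nq_j^{-1/2}\rfloor.
\]
Since $8nq_j^{-1/2}<\eta_j$, we have
\begin{equation}\label{eq:dimension}
 \dim V^{(j)}\ge a_j+1-2g_j\ge\ell-26\eta_j\ge\ell/2\ge2\log n.
\end{equation}
The parameter $k$ in Lemma~\ref{lem:layer} is at most $\log n$, so $V^{(j)}$ has
the uniformity required there.

\emph{Encoding.} Apply Lemma~\ref{lem:layer} with $Q=1$, the zero word $z$, the
full space $\F_{q_0}^n$, and the zero message. This produces a $Q_0$-balanced word
$z^{(0)}$ that the decoder can also compute. For $j=1,\ldots,J$, apply the lemma
to $z^{(j-1)}$, the code $V^{(j)}$, and the next $b_j\dim V^{(j)}-1$ message bits.
It returns a word $c^{(j)}\in V^{(j)}$ and a $Q_j$-balanced word $z^{(j)}$.
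Finally, replace the occurrences of each value $v$ in $z^{(J)}$, from left to
right, by $v,v+Q_J,v+2Q_J,\ldots$. Because $z^{(J)}$ is balanced, the result is a
permutation $\pi$. It satisfies $\pi\bmod Q_j=z^{(j)}$ for every $j$.

\emph{Decoding.} Let $y$ satisfy~\eqref{eq:received}, and suppose that
$z^{(j-1)}$ is known. Since $q_{j-1}\ge q_j/4$,
\[
 \sm(z^{(j-1)})\le10nq_{j-1}^{-1/4}\le16nq_j^{-1/4}.
\]
Lemma~\ref{lem:locate} gives a partial word with advantage at least
$\ell-24\eta_j$ with respect to $\pi$. Replace each of its symbols $u$ by the digit
$\lfloor u/Q_{j-1}\rfloor\bmod q_j$. Every agreement with $\pi$ becomes an
agreement with $c^{(j)}$, except at the at most $2nq_j^{-1/2}$ repaired positions.
The advantage with respect to $c^{(j)}$ is therefore at least
\[
 \ell-24\eta_j-4nq_j^{-1/2}>\ell-25\eta_j+4nq_j^{-1/2}\ge a_j+g_j.
\]
Lemma~\ref{lem:ag} recovers $c^{(j)}$. Lemma~\ref{lem:layer} then recovers this
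layer's message bits and recomputes $z^{(j)}$. By induction, we recover the whole
message. In particular, the encoder is injective and its image $\cC$ corrects $t$
errors.

\emph{Size and running time.} By~\eqref{eq:dimension}, Lemma~\ref{lem:sizes}, and
$J\le\log n\le\ell$,
\[
 \log|\cC|\ge\sum_{j=1}^J\bigl(b_j(\ell-26\eta_j)-1\bigr)
 \ge\ell(m-3s)-O(\ell)
 =\ell\log n-O\Bigl(\ell\log\frac{2n}{\ell}\Bigr).
\]
The other two estimates follow from $\ell\log(2n/\ell)=O(n)$, $\ell!\le n^\ell$,
and $n!\le n^n$. There are at most $\log n$ layers, and each takes time
$n^{O(1)}$. \qed

\section{A fixed number of errors}\label{sec:fixed}

We now prove Theorem~\ref{thm:fixed}. Recall that $M$ is the number of move
patterns, and put $r=\lceil\log M\rceil+t+2$. For $0\le i<r$, call the symbols $2i$
and $2i+1$ \emph{twins}, and call all other symbols \emph{ordinary}.

The \emph{skeleton} of a permutation is obtained by replacing each twin $2i+1$ by
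$2i$. The set $X$ of skeletons has size $n!/2^r$. A permutation corresponds
bijectively to a pair $(x,\tau)\in X\times\F_2^r$, where $x$ is its skeleton and
$\tau_i=1$ exactly when $2i+1$ precedes $2i$.

Add end markers $x_0=x_{n+1}=\star$ to a skeleton. Call twins and end markers
\emph{special}. Let $\phi(x)$ be the binary vector, indexed by ordered pairs of
symbols, that records modulo two how often each pair occurs as $(x_i,x_{i+1})$.
For a binary matrix $H$ with $r$ rows, our codewords will satisfy
\begin{equation}\label{eq:check}
 \tau=H\phi(x).
\end{equation}
Each skeleton has exactly one such completion, so it remains to select skeletons.

\subsection{The witnesses}

For a move pattern $\sigma$, put $d_\sigma(x)=\phi(x)+\phi(\sigma x)$. A vector
$v\in\F_2^r$ is \emph{admissible} for $x$ and $\sigma$ if $v_i=0$ whenever neither
occurrence of $2i$ in $x$ is at a position selected by $\sigma$. At most $2^t$
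vectors are admissible. Let $W(x)$ count the witnesses of the following two kinds.
\begin{itemize}
\item A \emph{collision witness} is a pair $(\sigma,v)$ such that $v$ is
admissible, $d_\sigma(x)\ne0$, and $Hd_\sigma(x)=v$.
\item A \emph{crowding witness} is a pair of positions $0\le i<j\le n+1$ such that
$j-i\le t+1$ and both entries are special.
\end{itemize}

\begin{lemma}[Separation]\label{lem:separation}
Suppose that $\pi$ satisfies~\eqref{eq:check} and its skeleton $x$ has $W(x)=0$.
Then no other permutation within Ulam distance $t$ of $\pi$
satisfies~\eqref{eq:check}.
\end{lemma}

\begin{proof}
Let $\sigma\pi$ correspond to $(x',\tau')$ and satisfy~\eqref{eq:check}. Entries
not selected by $\sigma$ keep their relative order, so $v=\tau+\tau'$ is
admissible. Also $Hd_\sigma(x)=v$. As there is no collision witness,
$d_\sigma(x)=0$, and hence $\tau'=\tau$.

As there is no crowding witness, the special entries cut $x$ into segments of at
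least $t+1$ ordinary symbols each. Every adjacent pair of $x$ contains an ordinary
symbol, so its $n+1$ adjacent pairs are distinct. Since $\phi(x')=\phi(x)$, the
word $x'$ has exactly the same adjacent pairs. It therefore consists of the same
segments, each flanked by the same special symbols, with no two special entries
adjacent. Every segment contains an entry not selected by $\sigma$, so the
segments occur in the same order. Thus $x'=x$ and $\sigma\pi=\pi$.
\end{proof}

\begin{lemma}[Choosing the matrix]\label{lem:matrix}
For sufficiently large $n$, we can choose $H$ in time $n^{O(t)}$ so that $W$ has
average at most $1/2$ on $X$. Every signed count $L(p)$ can then be computed in
time $n^{O(t)}$.
\end{lemma}

\begin{proof}
A move pattern creates at most $3t$ new adjacencies between positions. At most
$2t$ involve a selected position, and at most $t$ close a gap. It destroys equally
many. Hence $d_\sigma(x)$ and the admissible vectors are determined by the entries
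of $x$ on a set of $O(t)$ positions that depends only on $\sigma$. A crowding
witness depends on at most two entries. The number of skeletons with prescribed
entries at any given positions is zero or a multinomial coefficient. Summing these
numbers over the $n^{O(t)}$ local assignments that produce a witness computes
$L(p)$ for any $H$ and any prefix $p$.

To choose $H$, list all triples consisting of a move pattern, a local assignment
with difference $d\ne0$, and an admissible $v$. Weight each triple by the fraction
of skeletons with that assignment. The total weight is at most $2^tM$. We choose
the rows by conditional expectations, as in~\cite{GSY2026}. A triple survives row
$i$ if that row $h$ satisfies $\langle h,d\rangle=v_i$. Given a prefix of $h$, a
random completion has this property with probability $1/2$ if $d$ is nonzero
outside the prefix. Otherwise the outcome is already determined. We can therefore
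fix the bits of each row in turn so that at most half of the current weight
survives. After $r$ rows, the average number of collision witnesses is at most
$2^{t-r}M\le1/4$.

In a uniformly random skeleton, a given position holds a twin with probability
$2r/n$, and two given positions do so with probability at most $(2r/n)^2$. The
average number of crowding witnesses is thus $O(tr^2/n)$, which is at most $1/4$
for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

Choose $H$ by Lemma~\ref{lem:matrix}. Since $W$ is integer-valued,
Lemma~\ref{lem:index} encodes messages into skeletons with $W(x)=0$. Complete each
skeleton according to~\eqref{eq:check}. The number of codewords is at least
\[
 \frac{n!}{2^{r+1}}\ge2^{-t-4}\,\frac{n!}{M}
 =2^{-t-4}\,\frac{(n-t)!}{\binom nt}.
\]

To decode $y$, enumerate the $n^{O(t)}$ permutations from which it can arise by
$\alpha$ deletions and $\beta$ translocations with $\alpha+2\beta\le t$.
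By~\eqref{eq:triangle}, all of them are within distance $t$ of the transmitted
word. By Lemma~\ref{lem:separation}, only the transmitted word
satisfies~\eqref{eq:check}. Inverting the encoder on its skeleton gives the
message. \qed

\section{Example}\label{sec:example}

We illustrate one layer of Section~\ref{sec:construction} with $n=8$, $Q=4$, and
$q=2$. These values are far below the range of Lemma~\ref{lem:layer}, so we use a
simpler penalty and check the steps directly. Take
\[
 z=(0,1,2,3,3,2,1,0).
\]
This word is $4$-balanced. Its equal entries occupy positions $i$ and $9-i$, so
$\sm(z)=1$.

Let $V$ be the extended Hamming code of distance four spanned by $11111111$,
$00001111$, $00110011$, and $01010101$. For $c\in V$, the sum $c_i+c_{9-i}$ does not
depend on $i$. If it is one, then $z+4c$ is a permutation and $D(c)=0$. If it is
zero, then $D(c)=8$. The penalty $W=D/8$ is thus the indicator of the equation
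$c_1=c_8$. It has average $1/2$, so we can encode eight messages, and no repair is
needed.

For message $3$, the encoder begins as follows.
\begin{center}
\begin{tabular}{cccc}
\hline
Prefix $p$ & Index & $L(p0)$ & Next bit\\
\hline
empty & $3$ & $4$ & $0$\\
$0$ & $3$ & $2$ & $1$\\
$01$ & $1$ & $1$ & $1$\\
\hline
\end{tabular}
\end{center}
The index is now zero, and the only good completion is $c=01101001$. The codeword
is
\[
 \pi=z+4c=(0,5,6,3,7,2,1,4).
\]

Suppose that the symbol $5$ moves to the end, giving $y=(0,6,3,7,2,1,4,5)$. The
residues of $y$ are $(0,2,3,3,2,1,0,1)$. In the first round, the first seven
symbols claim positions $1,3,4,5,6,7,8$. In the second round, the symbol $5$ claims
position $2$ or position $7$. In the worse case it claims position $7$, and
positions $2$ and $7$ are both erased. The digits read by the decoder are then
\[
 (0,?,1,0,1,0,?,1).
\]
The code $V$ corrects these two erasures. Adding the subtracted counts $2$ and $1$
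returns message $3$.

\section{Conclusion}\label{sec:conclusion}

We have constructed permutation codes that attain the optimal rate $1-\delta$ at
every relative Ulam distance $\delta$, with deterministic polynomial-time encoding
and decoding. Their size is within $2^{O(n)}$ of the Singleton bound. For a fixed
number of errors, we have reached the Gilbert--Varshamov bound up to a constant
factor. In both cases, the encoder avoids unsuitable words by counting simple
witnesses of their defects.

Some finer questions remain. The constant hidden in $2^{O(n)}$ is much larger than
the one in~\eqref{eq:classical}, and the main construction is nontrivial only for
very large $n$. Theorem~\ref{thm:main} gives redundancy $(1+o(1))t\log n$, which is
optimal, when $t=\omega(n/\log n)$. Neither theorem determines the best efficient
redundancy when $t$ grows more slowly. For fixed $t\ge2$, the bounds discussed here
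leave the optimal coefficient of $\log n$ between $t$ and $2t$.

\end{document}
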